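\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cech}{\mathcal{C}}
\newcommand{\rips}{\mathcal{R}}
\newcommand{\ball}{\mathrm{ball}}
\newcommand{\clip}{\mathrm{clip}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Which Norms Have Sparse Filtrations in High Dimension?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse filtrations approximate the persistent homology of a union of balls in any norm, but their size is exponential in the dimension.
We determine when this can be avoided for every unconditional norm, that is, every norm that depends only on the absolute values of the coordinates.
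If the space contains near-isometric copies of $\ell_\infty^m$ for all $m$, then approximating the barcode of $n$ points within any factor below $\sqrt2$ can require $2^{n/3}$ cells.
Otherwise, for every $\e>0$, there is a $(1+\e)$-approximation in all homological degrees with $n^{O((\log\log n)^3)}$ cells, whatever the dimension.
This covers $\ell_q$ for all finite $q$, and for $1\le q\le 2$ the size is polynomial.
We also give a norm equivalent to $\ell_1$ that requires exponential size.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

One way to describe the shape of $n$ points in a normed space is to grow a ball around each of them and record when the holes in the union open and close.
The record is called a barcode.
It can be read from the nerve of the balls, but the nerve has up to $2^n$ simplices.
A sparse filtration is a much smaller complex with nearly the same barcode.
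Cavanna, Jahanseir, and Sheehy~\cite{cavanna15geometric} showed that one construction gives a $(1+\e)$-approximation for every norm, and that in a fixed dimension its size is linear in $n$.
The constant is exponential in the dimension, so the guarantee is lost when the data have many coordinates.
For the $\ell_\infty$ norm, McCabe~\cite{mccabe26lower} proved that no construction can do better than exponential size in $n$.
Thus, the choice of norm makes little difference in low dimension and may be decisive in high dimension.
It is natural to ask which norms admit small approximations, and whether $\ell_\infty$ is the only obstruction.

We prove three results.
The upper bounds hold for every fixed $\e>0$, count the cells of all dimensions at all scales, and do not depend on the ambient dimension or the spread.
\begin{enumerate}
  \item \emph{A dichotomy for unconditional norms} (Theorem~\ref{thm:dichotomy}).
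  Either the space contains near-isometric copies of every $\ell_\infty^m$ and exponential size is necessary, or every set of $n$ points has a $(1+\e)$-approximation of size $n^{O((\log\log n)^3)}$.
  The second case includes $\ell_q$ and the mixed norms $\ell_q(\ell_r)$ for all finite $q,r\ge1$.
  In that case, long bars occur only in degrees $O(\log n\log\log n)$.
  \item \emph{Polynomial size for $\ell_1$}, and for $\ell_q$ with $1<q\le2$ (Corollary~\ref{cor:examples}).
  The complex has dimension $O(\log n)$, although point sets in $\ell_1$ cannot be mapped to a low-dimensional $\ell_1$ with constant distortion~\cite{brinkman05impossibility}.
  \item \emph{Norms that are not unconditional.}
  The near-polynomial bound holds for the Schatten $q$-norms and all subspaces of $L_q$ with $1<q<\infty$, and it survives passing to any equivalent norm (Corollary~\ref{cor:examples}).
  In contrast, some norm equivalent to $\ell_1$ requires exponential size (Theorem~\ref{thm:renorming}), so the dichotomy needs its hypothesis.
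\end{enumerate}

The proofs never move the input points to a space of lower dimension.
Instead, we send each point of the union of balls to a center of the balls that contain it.
These centers can be covered by polynomially many tiny balls, so it suffices to locate a center to within a large constant times the radius of the cover.
We do this with a continuous map to a grid of dimension $O(\log n\log\log n)$, built in rounds that each halve the uncertainty.
The choice of centers needs uniform convexity, which $\ell_1$ and many other norms lack.
We supply it by replacing each coordinate with a step function.

Our theorems bound size and not running time, and our complexes are cell complexes made of cubes and mapping cylinders.
We do not know whether the exponent $(\log\log n)^3$ can always be replaced by a constant.

\paragraph{Related Work.}
Linear-size approximations for doubling metrics are due to Sheehy~\cite{sheehy13linear}.
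Choudhary, Kerber, and Raghvendra reduced the dependence on the dimension by using grids.
They obtained polynomial size with a polylogarithmic approximation factor~\cite{choudhary19polynomial,choudhary21shifted}, and a Euclidean $(1+\e)$-approximation that is still exponential in the dimension~\cite{choudhary19digitization}.
For arbitrary metrics, Chubet, Raghvendra, and Sheehy~\cite{chubet26combinatorial} recently gave constant-factor approximations of Rips filtrations with few edges.
Their bound on the number of $k$-simplices is $n^{\Theta(k)}$.
In Euclidean space, random projection preserves the barcode~\cite{sheehy14random} and can be combined with a grid, so our interest is in the other norms.
We know of no earlier dimension-free $(1+\e)$-approximation in all degrees of subexponential size for $\ell_q$ with $q\ne2$.

Several of our tools come from other problems.
The step from a low-dimensional map to a union of grid cubes follows~\cite{choudhary19digitization}.
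Repeatedly restricting to a ball and applying a Mazur map is a technique for nearest neighbor search and random partitions in $\ell_q$~\cite{bartal19approximate,krauthgamer25power,naor25euclidean}.
There, the data may be cut into pieces, whereas here every choice must be continuous.
Coresets for enclosing balls were applied to \v Cech complexes by Kerber and Sharathkumar~\cite{kerber13approximate}.
Our analysis of centers uses the stability argument of learning theory~\cite{bousquet02stability,shalev10learnability}.
The lower bounds use the join that appears in~\cite{mccabe26lower}, and the exponential half of the dichotomy is essentially McCabe's theorem.

\section{Background}
\label{sec:background}

\paragraph{Offsets and Nerves.}
Let $P$ be a set of $n$ points in a real Banach space $X$.
We write $\ball(c,r)$ for the open ball, and we call $P^\alpha:=\bigcup_{p\in P}\ball(p,\alpha)$ the \emph{$\alpha$-offsets}.
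The \v Cech complex $\cech_\alpha(P)$ is the nerve of these balls.
It has the same persistent homology as the offsets~\cite{chazal08towards}.
In upper bounds we assume $n\ge16$, so that $\log\log n>1$.

\paragraph{Approximations.}
A \emph{filtration} $\{S^\alpha\}_{\alpha>0}$ is a nested family of subcomplexes of a finite CW complex, and its \emph{size} is the number of cells.
It is a \emph{$c$-approximation} to the offsets if, over every field, there are maps $H_*(P^\alpha)\to H_*(S^{c\alpha})$ and $H_*(S^\alpha)\to H_*(P^{c\alpha})$ that are natural in $\alpha$ and whose two composites are induced by inclusion.
By stability~\cite{chazal09proximity}, the barcodes can then be matched so that endpoints move by a factor of at most $c$ and every unmatched bar has ratio at most $c^2$ between its endpoints.
In particular, the size bounds the number of bars of the offsets with ratio more than $c^2$, and the dimension bounds their degrees.

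\paragraph{Uniform Convexity.}
We use three standard properties of a uniformly convex Banach space $Y$.
First, it is reflexive.
Second, for all $B,\tau>0$ there is $\kappa>0$ such that~\cite{xu91inequalities}
\begin{equation}\label{eq:uniform_convexity}
  \Big\|\frac{u+v}2\Big\|^2\le\frac{\|u\|^2+\|v\|^2}2-\kappa
  \quad\text{if } \|u\|,\|v\|\le B \text{ and } \|u-v\|\ge\tau.
\end{equation}
Third, it has nontrivial type, so \emph{Maurey's Lemma}~\cite{pisier81remarques} applies.
This says that for every $\eta>0$ there is $m$ such that any convex combination of points in a closed ball of radius $r$ is within $\eta r$ of an average of $m$ of those points, with repetition allowed.

We call $Y$ \emph{round} if it is uniformly convex and there is an injective map $\psi$ from its closed unit ball to a Hilbert space such that $\psi$ and $\psi^{-1}$ are uniformly continuous.
It is enough to have such a map on the unit sphere with values in the Hilbert sphere, because it can be extended homogeneously.
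For $1<q<\infty$, the Mazur maps show that closed subspaces of $L_q$ are round~\cite[Ch.~9]{benyamini00geometric}, and so are the Schatten classes $S_q$~\cite{ricard15holder}.

\paragraph{Unconditional Norms.}
An \emph{unconditional space} is a Banach space of finite or infinite real sequences in which the unit vectors form a basis and $\|x\|\le\|x'\|$ whenever $|x_j|\le|x'_j|$ for all $j$.
It is an example of a Banach lattice.
A Banach lattice is \emph{$q$-concave} with constant $M$ if
\[
  \Big(\sum_i\|x_i\|^q\Big)^{1/q}\le M\Big\|\Big(\sum_i|x_i|^q\Big)^{1/q}\Big\|
\]
for all finite families $(x_i)$, and it is \emph{$q$-convex} if the reverse inequality holds with some constant.
We say that $X$ \emph{contains cubes} if for all $m$ and $\delta>0$ there is a linear map $T:\ell_\infty^m\to X$ with $\|v\|\le\|Tv\|\le(1+\delta)\|v\|$.
We need the following facts.
\begin{enumerate}
  \item[(B1)] A Banach lattice that does not contain cubes is $q$-concave for some finite $q$~\cite{maurey76series},~\cite[Sec.~1.f]{lindenstrauss79classical}.
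  \item[(B2)] A Banach lattice that is $2$-convex and $q$-concave for some finite $q$ has an equivalent uniformly convex lattice norm~\cite[1.d.8 and 1.f.1]{lindenstrauss79classical}.
  \item[(B3)] If an infinite-dimensional Banach lattice has a weak unit and does not contain cubes, then its unit sphere is uniformly homeomorphic to that of an $L_1$ space, and hence to that of a Hilbert space.
  This is Chaatit's extension~\cite{chaatit95uniform} of a theorem of Odell and Schlumprecht~\cite{odell94distortion}.
\end{enumerate}

\paragraph{Embeddings.}
We write $|\cdot|_2$ and $|\cdot|_\infty$ for the usual norms on $\R^D$.
The Johnson--Lindenstrauss Lemma~\cite{johnson84extensions} says that a set of at most $N$ points in Hilbert space, $N\ge2$, has a map $\Gamma$ to $\R^D$ with $D=O(\log N)$ and $\|u-v\|\le|\Gamma u-\Gamma v|_2\le2\|u-v\|$.
Bourgain's Theorem~\cite{bourgain85lipschitz} says that a metric space with at most $N$ points has a map to Hilbert space that expands no distance and contracts none by more than a factor of $O(\log N)$.
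Schoenberg's Theorem~\cite{schoenberg38metric} says that for $1\le q\le2$ there is a map $\varphi$ from $L_q$ to Hilbert space with $\|\varphi(y)-\varphi(y')\|=\|y-y'\|^{q/2}$.

\section{Sketches}
\label{sec:sketches}

We begin with the problem of locating a point to within a constant, using a small grid.
An \emph{$R$-sketch} of a subset $Z$ of a normed space is a continuous map $F:Z\to\R^D$, $D\ge1$, such that
\[
  |F(z)-F(z')|_\infty\le2 \quad\text{implies}\quad \|z-z'\|\le R.
\]
Let $L(F)$ be the cubical complex formed by the closed $D$-dimensional cubes of the integer grid that meet $F(Z)$, together with their faces.

In this section, $Y$ is a round space and $Z\subseteq Y$.
We assume that every point of $Z$ is within distance $1$ of a set $S\subseteq Z$ with at most $N$ points, where $N\ge16$.
Constants depend only on $Y$.
The first lemma shows that a sketch can be inverted approximately.

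\begin{lemma}[Decoding Lemma]\label{lem:decoding}
  Let $F:Z\to\R^D$ be an $R$-sketch with $R\ge1$.
  There is a continuous map $G:L(F)\to Y$ such that for all $z,z'\in Z$,
  \begin{enumerate}
    \item if $u$ and $F(z)$ lie in a common cube of $L(F)$, then $G(u)$ is a convex combination of points of $S$ that are within $2R$ of $z$, and
    \item if $|F(z)-F(z')|_\infty\le\tau\le2$, then $\|G(F(z))-G(F(z'))\|\le5RD\tau$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For each vertex $v$ of $L(F)$, choose $z_v\in Z$ with $|F(z_v)-v|_\infty\le1$ and a label $\lambda(v)\in S$ within distance $1$ of $z_v$.
  Define
  \[
    G(u):=\E\,\lambda(\lfloor u+\theta\rfloor),
  \]
  where $\theta$ is uniform in $[0,1)^D$ and the floor is taken in each coordinate.
  If $u$ lies in a cube, then $\lfloor u+\theta\rfloor$ is a vertex of that cube.
  So, $G$ is the multilinear interpolation of the labels and is continuous.

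  If $v$ is a vertex of a cube containing $F(z)$, then $|F(z_v)-F(z)|_\infty\le2$, and so $\|\lambda(v)-z\|\le R+1\le2R$.
  This proves the first clause.

  For the second clause, round $F(z)$ and $F(z')$ with the same $\theta$.
  The results differ with probability at most $D\tau$.
  Their labels are within $2R$ of $z$ and $z'$ respectively, and $\|z-z'\|\le R$.
  Thus, the labels are never more than $5R$ apart.
\end{proof}

Next, we get a sketch from a map to Hilbert space that is faithful at one scale.

\begin{lemma}\label{lem:hilbert}
  Let $W\subseteq Y$, and suppose every point of $W$ is within $\omega>0$ of a set $W_0\subseteq W$ with at most $M$ points, $M\ge2$.
  Let $\varphi$ map $W_0$ to a Hilbert space, and let $\theta,\rho>0$ be such that for all $y,y'\in W_0$,
  \begin{align*}
    \|y-y'\|\le3\omega &\quad\text{implies}\quad \|\varphi(y)-\varphi(y')\|\le\theta,\\
    \|\varphi(y)-\varphi(y')\|\le6\theta &\quad\text{implies}\quad \|y-y'\|\le\rho.
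  \end{align*}
  Then, $W$ has a $(\rho+2\omega)$-sketch $E:W\to\R^D$ with $D=O(\log M)$.
  Its image is covered by $M$ Euclidean balls of radius $2\sqrt D$ and has Euclidean diameter at most $2\sqrt D\,\diam(\varphi(W_0))/\theta$.
\end{lemma}
\begin{proof}
  Let $\Gamma$ be a Johnson--Lindenstrauss map for $\varphi(W_0)$, and let $v_y:=(\sqrt D/\theta)\,\Gamma\varphi(y)$.
  Define $E(w)$ to be the weighted average of the points $v_y$ with weights proportional to $\max\{0,2\omega-\|w-y\|\}$.
  This map is continuous, and it satisfies the diameter bound because its image lies in the convex hull of the $v_y$.

  For $w\in W$, choose $y(w)\in W_0$ within $\omega$ of $w$.
  Every $y$ with positive weight is within $3\omega$ of $y(w)$, so $|E(w)-v_{y(w)}|_2\le2\sqrt D$.
  This gives the covering.
  If $|E(w)-E(w')|_\infty\le2$, then $|v_{y(w)}-v_{y(w')}|_2\le6\sqrt D$.
  It follows that $\|\varphi(y(w))-\varphi(y(w'))\|\le6\theta$, and so $\|w-w'\|\le\rho+2\omega$.
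\end{proof}

We would like to apply this lemma to $Z$ with $\rho$ constant, but a round space need not have a suitable global map to Hilbert space.
For example, $\ell_q$ has no coarse embedding in Hilbert space when $q>2$~\cite{johnson06lp}.
However, the error left by decoding a sketch lies in a single ball, and there we can use $\psi$.

\begin{lemma}[Halving Lemma]\label{lem:halving}
  There is a constant $R_*\ge2$ with the following property.
  If $F:Z\to\R^D$ is an $R$-sketch with $R\ge R_*$, then there is a map $E:Z\to\R^{D'}$ such that $z\mapsto(40D\cdot F(z),E(z))$ is an $(R/2)$-sketch.
  Moreover, $D'=O(\log N)$ and $E(Z)$ has diameter $O(\sqrt{\log N})$.
\end{lemma}
\begin{proof}
  Choose $\theta>0$ so that $\|\psi(w)-\psi(w')\|\le6\theta$ implies $\|w-w'\|\le1/16$.
  Then, choose $0<\omega\le1/32$ so that $\|w-w'\|\le3\omega$ implies $\|\psi(w)-\psi(w')\|\le\theta$.
  Let $R_*:=2/\omega$.

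  Let $G$ be given by the Decoding Lemma, and define
  \[
    b(z):=G(F(z)),\qquad w(z):=\frac{z-b(z)}{2R},\qquad W:=w(Z).
  \]
  By the first clause of that lemma, $W$ lies in the closed unit ball.
  By the same clause and Maurey's Lemma, $b(z)$ is within $(\omega/4)\cdot2R$ of an average of $m$ points of $S$, where $m$ depends only on $Y$.
  Also, $z$ is within $1\le(\omega/4)\cdot2R$ of a point of $S$.
  So, $W$ is covered by $N^{m+1}$ closed balls of radius $\omega/2$.
  Form $W_0$ by choosing one point of $W$ from each of these balls that meets $W$.

  Apply Lemma~\ref{lem:hilbert} with $\varphi=\psi$ and $\rho=1/16$.
  It gives a $(1/8)$-sketch $E'$ of $W$ in dimension $O(\log N)$.
  The map $\psi$ is bounded, because it is uniformly continuous on a bounded convex set.
  Thus, $E'(W)$ has diameter $O(\sqrt{\log N})$.
  Let $E:=E'\circ w$.

  Suppose that the images of $z$ and $z'$ under $(40D\cdot F,E)$ differ by at most $2$ in each coordinate.
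  Then, $|F(z)-F(z')|_\infty\le1/(20D)$, and the second clause of the Decoding Lemma gives $\|b(z)-b(z')\|\le R/4$.
  Also, $\|w(z)-w(z')\|\le1/8$.
  Therefore,
  \[
    \|z-z'\|\le\|b(z)-b(z')\|+2R\,\|w(z)-w(z')\|\le R/2.\qedhere
  \]
\end{proof}

The bound on $D'$ does not involve $D$.
This is what allows the lemma to be iterated.

\begin{proposition}\label{prop:sketch}
  There is a constant $C\ge1$ such that $Z$ has a $C$-sketch $F$ for which $L(F)$ has dimension $O(\log N\log\log N)$ and $N^{O((\log\log N)^3)}$ cells.
  If $Y$ is a subspace of $L_q$ with $1<q\le2$, then the bounds improve to $O(\log N)$ and $N^{O(1)}$.
\end{proposition}
\begin{proof}
  Suppose first that $Y\subseteq L_q$ with $1<q\le2$.
  Apply Lemma~\ref{lem:hilbert} to $Z$ and $S$ with Schoenberg's map, $\omega=1$, $\theta=3^{q/2}$, and $\rho=3\cdot6^{2/q}$.
  The unit cubes that meet a Euclidean ball of radius $2\sqrt D$ lie in a ball of radius $3\sqrt D$, whose volume is at most $(3\sqrt{2\pi e})^D\le13^D$.
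  Each cube has $3^D$ faces.
  So, there are at most $N\cdot39^D=N^{O(1)}$ cells.

  In general, let $k:=\log N$.
  Apply Lemma~\ref{lem:hilbert} to $Z$ and $S$ with Bourgain's map, $\omega=1$, $\theta=3$, and $\rho=O(k)$.
  This gives an $O(k)$-sketch in dimension $O(k)$ and a partition of $Z$ into at most $N$ parts whose images have diameter $O(\sqrt k)$.
  After $J=O(\log k)$ applications of the Halving Lemma, we have an $R_*$-sketch $F$ in dimension $D=O(k\log k)$.
  Each application multiplies the old coordinates by at most $40D$ and appends coordinates with range $O(\sqrt k)$.
  So, the image of each part under $F$ has $\ell_\infty$ diameter at most
  \[
    T=O(\sqrt k)\,(40D)^J=\exp(O(\log^2k)).
  \]
  Such a set meets at most $(T+2)^D$ cubes.
  The number of cells is thus at most $N(3T+6)^D=\exp(O(k\log^3k))$.
\end{proof}

\section{Centers}
\label{sec:centers}

Applied to $P$ itself, a sketch can only give a constant approximation factor.
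To get a factor of $1+\e$, we apply it at a much finer scale to a set of centers.
The centers are allowed to lie in a different space than the input.

Let $Y$ be round and let $0<\eta\le1/4$.
An \emph{$\eta$-lift} of $X$ to $Y$ consists of continuous maps $\Phi:X\to Y$ and $\Pi:Y\to X$ with $\Pi\circ\Phi=\mathrm{id}$, and a convex function $g_p:Y\to[0,\infty)$ for each $p\in X$, such that the following hold.
\begin{enumerate}
  \item[(L1)] $\|\Pi(y)-p\|\le g_p(y)$ and $g_p(\Phi(x))\le(1+\eta)\|x-p\|$ for all $x,p\in X$ and $y\in Y$.
  \item[(L2)] There is $A>0$ such that $\|x-p\|\le2$ implies $\|\Phi(x)-\Phi(p)\|\le A$.
  \item[(L3)] For each $r>0$, the function $g_p$ is Lipschitz on $\ball(\Phi(p),r)$ with a constant that does not depend on $p$.
\end{enumerate}
We say that $X$ \emph{lifts to} $Y$ if it has an $\eta$-lift for every such $\eta$.
The simplest example is when $X$ is $Y$ with an equivalent norm.
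In that case, $\Phi$ and $\Pi$ are the identity and $g_p(y)=\|y-p\|_X$.

Fix an $\eta$-lift and let $\gamma:=\eta/A^2$.
Let $\Delta$ be the space of probability measures on $P$ whose supports have diameter at most $2$.
For $p\in P$ and $\mu\in\Delta$, define
\[
  J_p(y):=g_p(y)+\gamma\|y-\Phi(p)\|^2,\qquad J_\mu:=\sum_{p\in P}\mu_pJ_p.
\]
The function $J_\mu$ is continuous and strictly convex, and it tends to infinity with $\|y\|$.
Since $Y$ is reflexive, it has a unique minimizer.
We call this the \emph{center} $c(\mu)$.

Let $\sigma\subseteq P$ have diameter at most $2$ and contain the support of $\mu$.
For $p'\in\sigma$, (L1) and (L2) give $J_\mu(\Phi(p'))\le2(1+\eta)+\eta\le3$.
So, $J_\mu(c(\mu))\le3$, and $c(\mu)$ is within $\sqrt{3/\gamma}$ of $\Phi(p)$ for some $p\in\sigma$.
By (L2),
\begin{equation}\label{eq:bounded}
  \|c(\mu)-\Phi(p)\|\le B:=A+\sqrt{3/\gamma}\qquad\text{for all } p\in\sigma.
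\end{equation}
By (L3), there is $\Lambda$ such that every $J_p$ is $\Lambda$-Lipschitz on $\ball(\Phi(p),B+2)$.
The constants $B$ and $\Lambda$ do not depend on $P$.

\begin{lemma}[Center Lemma]\label{lem:center}
  The map $c:\Delta\to Y$ is continuous.
  For every $\delta>0$, there is an integer $m$, independent of $P$, such that $c(\Delta)$ is covered by $n^m$ balls of radius $\delta$.
\end{lemma}
\begin{proof}
  Let $\mu$ and $\nu$ be supported in a set $\sigma$ of diameter at most $2$.
  Let $\kappa(\tau)$ be the constant in~\eqref{eq:uniform_convexity} for the radius $B$.
  Suppose $\|c(\nu)-c(\mu)\|\ge\tau$.
  By~\eqref{eq:uniform_convexity} and~\eqref{eq:bounded}, the value of $J_\mu$ at the midpoint of the two centers is at least $\gamma\kappa(\tau)$ below the average of its values at the centers.
  It is also at least $J_\mu(c(\mu))$.
  So,
  \begin{equation}\label{eq:growth}
    \|c(\nu)-c(\mu)\|\ge\tau\quad\text{implies}\quad J_\mu(c(\nu))-J_\mu(c(\mu))\ge2\gamma\kappa(\tau).
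  \end{equation}
  On the other hand, $c(\nu)$ minimizes $J_\nu$, so
  \[
    J_\mu(c(\nu))-J_\mu(c(\mu))\le\sum_{p\in\sigma}(\mu_p-\nu_p)\big(J_p(c(\nu))-J_p(c(\mu))\big)\le2B\Lambda\|\mu-\nu\|_1.
  \]
  Together, these show that $c$ is uniformly continuous on each simplex of $\Delta$, with a modulus that does not depend on $P$.
  In particular, $c$ is continuous, and there are numbers $\tau_m\to0$, independent of $P$, such that $\|\mu-\nu\|_1\le2/m$ implies $\|c(\mu)-c(\nu)\|\le\tau_m$ for measures in a common simplex.

  Now, fix $\mu$ and let $\hat\mu$ be the empirical measure of $m$ independent samples $p_1,\ldots,p_m$ from $\mu$.
  Let $\hat\mu^i$ be obtained by replacing $p_i$ with a fresh sample.
  Then, $\hat\mu^i$ has the same law as $\hat\mu$, is independent of $p_i$, and is within $2/m$ of $\hat\mu$.
  It follows that for each $i$,
  \[
    \E J_\mu(c(\hat\mu))=\E J_{p_i}(c(\hat\mu^i))\le\E J_{p_i}(c(\hat\mu))+\Lambda\tau_m.
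  \]
  Averaging over $i$ gives
  \begin{align*}
    \E J_\mu(c(\hat\mu))
    &\le\E J_{\hat\mu}(c(\hat\mu))+\Lambda\tau_m\\
    &\le\E J_{\hat\mu}(c(\mu))+\Lambda\tau_m
    =J_\mu(c(\mu))+\Lambda\tau_m.
  \end{align*}
  Choose $m$ so that $\Lambda\tau_m<2\gamma\kappa(\delta)$.
  By~\eqref{eq:growth}, some outcome has $\|c(\hat\mu)-c(\mu)\|<\delta$.
  There are at most $n^m$ empirical measures of $m$ points of $P$.
\end{proof}

We can now pass from one scale to the next through a small complex.

\begin{proposition}\label{prop:one_scale}
  Suppose $X$ lifts to a round space $Y$, and let $0<\e\le1$.
  For every $\alpha>0$, there are a cubical complex $L$ and continuous maps $P^\alpha\to L\to P^{(1+\e)\alpha}$ whose composite is homotopic to the inclusion.
  The complex has dimension $O(\log n\log\log n)$ and $n^{O((\log\log n)^3)}$ cells.
  If $Y\subseteq L_q$ with $1<q\le2$, then it has dimension $O(\log n)$ and $n^{O(1)}$ cells.
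  The constants depend only on the spaces and on $\e$.
\end{proposition}
\begin{proof}
  By rescaling $P$, we may assume $\alpha=1$.
  Fix an $\eta$-lift with $\eta=\e/4$.
  For $x\in P^1$, let $\mu(x)\in\Delta$ give each $p\in P$ weight proportional to $\max\{0,1-\|x-p\|\}$.
  Let $z(x):=c(\mu(x))$, which is continuous in $x$.
  By (L1), (L2), and the definition of the center,
  \begin{equation}\label{eq:good_center}
    J_{\mu(x)}(z(x))\le J_{\mu(x)}(\Phi(x))\le1+2\eta.
  \end{equation}

  Let $C$ be the constant in Proposition~\ref{prop:sketch}, and choose $\delta>0$ so that $4C\delta\le\min\{1,\eta/\Lambda\}$.
  By the Center Lemma, every point of $Z:=z(P^1)$ is within $2\delta$ of a subset of $Z$ with at most $n^m$ points.
  Apply Proposition~\ref{prop:sketch} and the Decoding Lemma with $N=n^m$, taking $2\delta$ as the unit of length in $Y$.
  We get a complex $L$ of the stated size and dimension, and maps $F:Z\to L$ and $G:L\to Y$.
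  Whenever $u$ and $F(z(x))$ lie in a common cube, we have $\|G(u)-z(x)\|\le4C\delta$.
  For such $u$ and $x$, \eqref{eq:bounded}, \eqref{eq:good_center}, and the choice of $\delta$ give
  \begin{equation}\label{eq:good_decoding}
    J_{\mu(x)}(G(u))\le1+3\eta.
  \end{equation}

  Observe that if $J_\mu(y)\le1+3\eta$ for some $\mu$, then $g_p(y)\le1+3\eta$ for some $p\in P$, and so $\Pi(y)\in P^{1+\e}$ by (L1).
  Every $u\in L$ shares a cube with some $F(z(x))$.
  Thus, \eqref{eq:good_decoding} shows that $\Pi\circ G$ maps $L$ into $P^{1+\e}$.

  The two maps are $F\circ z$ and $\Pi\circ G$.
  Their composite is joined to the inclusion by the homotopy
  \[
    (x,t)\mapsto\Pi\big((1-t)\,\Phi(x)+t\,G(F(z(x)))\big).
  \]
  The convex function $J_{\mu(x)}$ is at most $1+3\eta$ at both ends of this segment in $Y$, by~\eqref{eq:good_center} and~\eqref{eq:good_decoding}.
  So, the homotopy stays in $P^{1+\e}$.
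\end{proof}

\section{Sparse Filtrations}
\label{sec:sparse_filtrations}

The complexes for different scales are not nested, so we join them with mapping cylinders.
To keep the size independent of the spread, we skip the ranges of scales in which the points form well-separated clusters.

\begin{theorem}\label{thm:main}
  Suppose $X$ lifts to a round space $Y$, and let $0<\e\le1$.
  The offsets of any $n$ points in $X$ have a $(1+\e)$-approximation of size $n^{O((\log\log n)^3)}$ and dimension $O(\log n\log\log n)$.
  If $Y\subseteq L_q$ with $1<q\le2$, then the size is $n^{O(1)}$ and the dimension is $O(\log n)$.
  The constants depend only on the spaces and on $\e$.
\end{theorem}
\begin{proof}
  Let $\alpha_i:=(1+\e)^i$ for $i\in\mathbb Z$.
  For each $i$, we choose a complex $L_i$ and maps $a_i:P^{\alpha_i}\to L_i$ and $b_i:L_i\to P^{\alpha_{i+1}}$ such that $b_ia_i$ is homotopic to the inclusion.

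  Call $i$ \emph{quiet} if no distance between points of $P$ lies in $[\alpha_i/2,2\alpha_{i+1})$.
  Only $O(n^2/\e)$ indices are not quiet, and for these we use Proposition~\ref{prop:one_scale}.
  If $i$ is quiet, then $\|p-p'\|<\alpha_i/2$ is an equivalence relation on $P$, and different classes are at least $2\alpha_{i+1}$ apart.
  So, the components of $P^{\alpha_i}$ and of $P^{\alpha_{i+1}}$ correspond to the classes, and each is star-shaped about any member of its class.
  In this case, let $L_i$ be the discrete set of classes, let $a_i$ collapse each component to its class, and let $b_i$ choose a member of each class.

  Let $f_i:L_i\to L_{i+1}$ be a cellular map homotopic to $a_{i+1}b_i$.
  If $i$ and $i+1$ are both quiet, then $L_i=L_{i+1}$ and $f_i$ is the identity.
  We define nested complexes $S_i$ so that $S_i$ deformation retracts onto $L_i$.
  For all sufficiently negative $i$, let $S_i:=L_i=P$.
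  If $i$ and $i+1$ are both quiet, let $S_{i+1}:=S_i$.
  Otherwise, form $S_{i+1}$ by attaching the mapping cylinder of $f_i$ to $S_i$ along $L_i$.
  In homology, the inclusion $S_i\subseteq S_{i+1}$ is $f_i$.
  There are $O(n^2/\e)$ cylinders, and each adds as many cells as $L_i$ and $L_{i+1}$ have together.
  This gives the bounds on size and dimension.

  Let $S^\alpha:=S_i$ for $\alpha\in[\alpha_i,\alpha_{i+1})$.
  For such $\alpha$, the maps
  \[
    P^\alpha\hookrightarrow P^{\alpha_{i+1}}\xrightarrow{\,a_{i+1}\,}L_{i+1}
    \qquad\text{and}\qquad
    L_i\xrightarrow{\,b_i\,}P^{\alpha_{i+1}}\hookrightarrow P^{(1+\e)\alpha}
  \]
  induce $H_*(P^\alpha)\to H_*(S^{(1+\e)\alpha})$ and $H_*(S^\alpha)\to H_*(P^{(1+\e)\alpha})$.
  In homology, $b_ja_j$ is the inclusion of the offsets and $a_{j+1}b_j$ is the inclusion of the complexes, for every $j$.
  These two identities imply that the maps are natural in $\alpha$ and that both composites are induced by inclusion.
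\end{proof}

The Rips complex $\rips_\alpha(P)$ of all subsets with diameter less than $2\alpha$ satisfies $\cech_\alpha(P)\subseteq\rips_\alpha(P)\subseteq\cech_{2\alpha}(P)$.
So, in the same spaces and with the same size, $\{S^{\sqrt2\alpha}\}$ is a $\sqrt2(1+\e)$-approximation to the Rips filtration.

\section{Lifting Unconditional Norms}
\label{sec:lifting}

The space $\ell_1$ has no equivalent uniformly convex norm, and Maurey's Lemma fails in it.
A classical remedy is to replace a number $x$ with the step function that jumps at $x$, which turns $\ell_1$ distances into squared $L_2$ distances.
We show that this gives a lift for every unconditional space without cubes.
The main point is that we need a way back from arbitrary functions to numbers.
Integration is not continuous on $L_2(\R)$, so we clip the function before integrating.

\begin{proposition}\label{prop:lift}
  If an unconditional space $X$ is $q$-concave for some finite $q$, then it lifts to a round space.
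  The space $\ell_1$ lifts to a Hilbert space.
\end{proposition}
\begin{proof}
  For a measurable function $y(j,t)$ of a coordinate index $j$ and a real number $t$, write $\int y$ for the sequence $(\int_\R y(j,t)\,dt)_j$.
  Let $Y$ be the Banach lattice of all $y$ with $\int y^2\in X$, with the norm
  \[
    \|y\|_Y:=\Big\|\int y^2\Big\|_X^{1/2}.
  \]
  This is the sum of copies of $L_2(\R)$ in the $2$-convexification of $X$~\cite[Sec.~1.d]{lindenstrauss79classical}.
  If $X=\ell_1$, then $Y$ is a Hilbert space.

  In general, $Y$ is $2$-convex by the triangle inequality in $X$.
  It is $2q$-concave, because the $q$-concavity of $X$ and Minkowski's inequality give
  \[
    \Big(\sum_i\|y_i\|_Y^{2q}\Big)^{1/q}
    \le M\Big\|\Big(\sum_i\Big(\int y_i^2\Big)^q\Big)^{1/q}\Big\|_X
    \le M\Big\|\int\Big(\sum_i|y_i|^{2q}\Big)^{1/q}\Big\|_X.
  \]
  Any strictly positive function in $Y$ is a weak unit.
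  By (B2) and (B3), $Y$ is round in an equivalent norm.
  Changing to that norm only affects the constants in (L2) and (L3), so we may check the conditions using $\|\cdot\|_Y$.

  Let $\xi:=\eta/4$, let $e(t):=\one[t<0]$, and define
  \[
    h(v):=\frac{\max\{0,|v|-\xi\}}{1-2\xi},\qquad
    \clip(v):=\min\Big\{1,\frac{\max\{0,v-\xi\}}{1-2\xi}\Big\}.
  \]
  The lift is
  \begin{align*}
    \Phi(x)(j,t)&:=\one[t<x_j]-e(t),\\
    \Pi(y)&:=\int\big(\clip(y+e)-e\big),\\
    g_p(y)&:=\Big\|\int h(y-\Phi(p))\Big\|_X.
  \end{align*}

  Each of the functions $h(v)$, $\clip(v)$, and $\clip(v+1)-1$ vanishes on $[-\xi,\xi]$ and is $1/(1-2\xi)$-Lipschitz.
  So, if $u$ is any of them, then
  \begin{equation}\label{eq:clip}
    |u(v)-u(v')|\le\frac{|v-v'|\,(|v|+|v'|)}{\xi(1-2\xi)}.
  \end{equation}
  Taking $v'=0$ shows that $\Pi$ and $g_p$ are well-defined.
  We also have $\|\int|y||y'|\|_X\le\|y\|_Y\|y'\|_Y$, as one sees by optimizing over $s>0$ in $2|y||y'|\le sy^2+y'^2/s$.
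  With~\eqref{eq:clip}, this gives
  \[
    |g_p(y)-g_p(y')|\le\frac{\|y-y'\|_Y\big(\|y-\Phi(p)\|_Y+\|y'-\Phi(p)\|_Y\big)}{\xi(1-2\xi)},
  \]
  which is (L3).
  The same estimate with $p=0$ bounds $\|\Pi(y)-\Pi(y')\|_X$, so $\Pi$ is continuous.
  The function $g_p$ is convex, because $h$ is convex and nonnegative and the norm of $X$ is monotone.

  In coordinate $j$, the function $|\Phi(x)-\Phi(p)|$ is the indicator of an interval of length $|x_j-p_j|$.
  So, $\|\Phi(x)-\Phi(p)\|_Y^2=\|x-p\|_X$, which gives (L2) and the continuity of $\Phi$.
  It also gives
  \[
    g_p(\Phi(x))=\frac{1-\xi}{1-2\xi}\,\|x-p\|_X\le(1+\eta)\|x-p\|_X.
  \]
  Finally, $|\clip(v)-i|\le h(v-i)$ for $i\in\{0,1\}$ and all $v$.
  Applying this with $v=y+e$ and $i=\one[t<p_j]$ gives
  \[
    |\Pi(y)_j-p_j|=\Big|\int_\R\big(\clip(y+e)-\one[t<p_j]\big)\,dt\Big|\le\Big(\int h(y-\Phi(p))\Big)_j.
  \]
  So, $\|\Pi(y)-p\|_X\le g_p(y)$, which completes (L1).
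  Taking $y=\Phi(p)$ shows that $\Pi\circ\Phi$ is the identity.
\end{proof}

\begin{corollary}\label{cor:examples}
  Let $0<\e\le1$.
  The offsets of $n$ points in $X$ have a $(1+\e)$-approximation of size
  \begin{enumerate}
    \item $n^{O(1)}$, if $X$ is $\ell_1$, or a closed subspace of $L_q$ with $1<q\le2$ under any equivalent norm,
    \item $n^{O((\log\log n)^3)}$, if $X$ is a closed subspace of $L_q$ or $S_q$ with $1<q<\infty$ under any equivalent norm, and
    \item $n^{O((\log\log n)^3)}$, if $X$ is $\R^d$ with an unconditional norm that is $q$-concave with constant $M$.
    Here, the implied constant depends only on $q$, $M$, and $\e$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The first two clauses follow from Theorem~\ref{thm:main}, using Proposition~\ref{prop:lift} for $\ell_1$ and the identity lift otherwise.
  If the third clause failed, there would be such norms $X_1,X_2,\ldots$ that require larger and larger constants.
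  Their $\ell_q$-sum $X$ is unconditional and $q$-concave with constant $M$, so one constant works for $X$.
  The projection $X\to X_i$ has norm $1$, so a finite subset of $X_i$ has the same \v Cech filtration in both spaces.
  This is a contradiction.
\end{proof}

\section{Lower Bounds}
\label{sec:lower_bounds}

Both lower bounds come from one finite metric space.
Let $m\ge2$, and let $P_m$ consist of $m$ disjoint triples.
A \emph{transversal} is a subset with one point from each triple.
Form a graph whose vertices are the points and the transversals, with an edge of length $1/2$ from each transversal to each of its points.
Let $M_m$ be its shortest path metric.
All nonzero distances in $M_m$ lie in $[1/2,2]$, and two points of one triple are at distance $2$.

\begin{lemma}\label{lem:join}
  Suppose $M_m$ is mapped into $X$ so that no distance shrinks and none grows by more than a factor of $1+\delta$.
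  If $c^2(1+\delta)<2$, then every $c$-approximation to the offsets of the image of $P_m$ has size at least $2^m$.
\end{lemma}
\begin{proof}
  Let $(1+\delta)/2<\alpha\le1$.
  The $\alpha$-balls around two points of one triple are disjoint.
  The $\alpha$-balls around the points of a transversal all contain the image of that transversal.
  So, throughout this range of scales, $\cech_\alpha$ is the join of the $m$ triples, whose homology in degree $m-1$ has rank $2^m$.
  Choose $\alpha$ so that both $\alpha$ and $c^2\alpha$ are in the range.
  Then, an isomorphism of rank $2^m$ factors through $H_{m-1}(S^{c\alpha})$, so $S^{c\alpha}$ has at least $2^m$ cells.
\end{proof}

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
  Let $X$ be an unconditional space.
  \begin{enumerate}
    \item If $X$ does not contain cubes, then for every $\e>0$, the offsets of any $n$ points in $X$ have a $(1+\e)$-approximation of size $n^{O((\log\log n)^3)}$ and dimension $O(\log n\log\log n)$.
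    The constants depend only on $X$ and $\e$.
    \item If $X$ contains cubes, then for every $c<\sqrt2$ and every $n\ge6$ divisible by $3$, there are $n$ points in $X$ for which every $c$-approximation has size at least $2^{n/3}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The first clause follows from (B1), Proposition~\ref{prop:lift}, and Theorem~\ref{thm:main}.
  For the second, $M_{n/3}$ embeds isometrically in a finite-dimensional $\ell_\infty$ space, and therefore in $X$ with distortion as close to $1$ as we like.
  So, Lemma~\ref{lem:join} applies.
\end{proof}

The polynomial bound for $\ell_1$ used the coordinates in an essential way.
The next theorem shows that, unlike the bounds for $L_q$ with $1<q<\infty$, it does not survive a change to an equivalent norm.
A space isomorphic to $\ell_1$ has cotype $2$ and does not contain cubes, so the theorem also shows that the dichotomy fails for general norms.

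\begin{theorem}\label{thm:renorming}
  There is a norm $\|\cdot\|$ on $\ell_1$ with $\frac14\|x\|_1\le\|x\|\le2\|x\|_1$ for which the conclusion of the second clause of Theorem~\ref{thm:dichotomy} holds.
\end{theorem}
\begin{proof}
  Fix a base point $o\in M_m$.
  For a vector $x$ indexed by $M_m\setminus\{o\}$, define the transportation norm
  \[
    \|x\|_{(m)}:=\max\Big\{\sum_{u\ne o}x_uf(u)\ \Big|\ f:M_m\to\R\text{ is $1$-Lipschitz and }f(o)=0\Big\}.
  \]
  Sending $o$ to $0$ and every other $u$ to its unit vector is an isometric embedding of $M_m$.
  Every admissible $f$ has $|f|\le2$, so $\|x\|_{(m)}\le2\|x\|_1$.
  The function $f(u)=\mathrm{sign}(x_u)/4$ is admissible, so $\|x\|_{(m)}\ge\|x\|_1/4$.
  The $\ell_1$-sum of these spaces over all $m$ is $\ell_1$ with a norm that satisfies the stated inequalities.
  It contains every $M_m$ isometrically, so Lemma~\ref{lem:join} applies with $\delta=0$.
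\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Among unconditional norms, $\ell_\infty$ is the only obstruction to sparsifying the offsets in high dimension.
Every such norm either requires exponentially many cells or needs only slightly more than polynomially many, for any fixed accuracy and in all degrees at once.

Three questions remain.
The first is whether polynomial size is possible for $\ell_q$ with $q>2$.
The second is whether Theorem~\ref{thm:main} holds for all uniformly convex spaces.
The Center Lemma does, but the Halving Lemma needs a map from the unit ball to Hilbert space, and a recent preprint gives a superreflexive space that has none~\cite{sphere26}.
The third is whether these filtrations can be computed in time comparable to their size.

\end{document}
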